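# Oka's extra-zero problem as two additive Cousin problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Hamano and Noguchi proved that an effective Cartier divisor $D$ on a Stein space can be made principal by adding a disjoint effective divisor if and only if its normal bundle has vanishing first Chern class. Their proof passes through a Stein neighbourhood that deformation retracts onto the support of $D$. We give a direct proof that solves two additive Cousin problems: one modulo the ideal of $D$, and one in the square of that ideal. On manifolds, which include Oka's original setting, the argument becomes three $\bar\partial$-equations and needs no coherent sheaves, however singular $D$ is.

## 1. Introduction

Let $D$ be an effective Cartier divisor on a complex space $X$, with line bundle $L(D)$. Put
$$Y=\operatorname{Supp}D,\qquad N(D)=L(D)|_Y .$$
An *extra zero* of $D$ is an effective Cartier divisor $E$ such that $\operatorname{Supp}E\cap Y=\emptyset$ and $D+E$ is the divisor of a holomorphic function on $X$.

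**Theorem** (Abe–Hamano–Noguchi [1, Theorem 1.1]). *Let $D$ be an effective Cartier divisor on a Stein space $X$. Then $D$ has an extra zero if and only if $c_1(N(D))=0$ in $H^2(Y,\mathbb Z)$. In particular, if $\dim X=2$, then $D$ always has an extra zero.*

### Previous work

Oka posed the problem in a manuscript of 1945. For domains of holomorphy, he essentially obtained the criterion that $c_1(L(D))$ vanish on a neighbourhood of $Y$; see [1, §2]. Hamano [6] solved the problem for cylindrical domains in $\mathbb C^2$ and gave counterexamples in dimension at least three.

For a smooth hypersurface in a Stein manifold, sufficiency follows from the proof of Forstnerič's [3, Corollary 2.4]. That proof uses a Docquier–Grauert tubular neighbourhood, and it even yields a function without critical points.

The only earlier proof of the full theorem that I know is the one in [1]. It has four steps.

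1. Choose a Stein neighbourhood $V$ of $Y$ that deformation retracts onto $Y$. This uses Mihalache's theorem [8]. A footnote in [1] offers an alternative: Siu's Stein neighbourhood theorem [12], together with the existence of retracting neighbourhoods of analytic sets.
2. Trivialize $L(-D)$ on $V$ by the Oka principle.
3. Restrict the trivializing section to $Y$ and extend it to $X$.
4. Modify the extension on each irreducible component of $X$ on which it vanishes identically.

All comparisons here are with the arXiv text of [1]. I have not been able to consult the journal version.

### What is new

The contribution is a simpler proof of the same theorem. It rests on one observation about the ideal $\mathcal I$ of $D$: *if $\varphi$ is a local equation of $D$, then $e^{-b}\varphi$ modulo $\mathcal I^2$ depends only on $b$ modulo $\mathcal I$.* So the logarithms of the transition functions need only be split modulo $\mathcal I$, and this can be done on $X$ itself. The savings are as follows.

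* **No neighbourhood theorem is used.** The theorems of Mihalache and Siu in step 1, which are the deepest inputs of [1], disappear, as do the deformation retractions. No other theorem takes their place.
* **Theorem B on $X$, in degree one, is the only global existence theorem used.** The Oka principle is not quoted, and step 4 is absorbed into the extension.
* **The ideal sheaf of the set $Y$ is not used.** One could also shorten [1] by applying the Oka principle on the reduced Stein space $Y$ and extending from there. That route needs the Oka–Cartan coherence theorem for the ideal of $Y$. In our proof of the criterion, $Y$ is only a closed set, and every ideal has explicit local generators.
* **On manifolds, coherent sheaves can therefore be avoided entirely** (§4).

The individual devices are classical. Taking logarithms to make Cousin II additive goes back to Oka [9] and, in cohomological form, to Serre [10]. Lifting generators of $\mathcal I/\mathcal I^2$ is standard in the theory of complete intersections; compare [2]. Prescribing a value on each irreducible component is the usual way to make a section define a divisor.

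## 2. Conventions and standard facts

Complex spaces have countable topology. We take $X$ reduced, as is implicit in [1]; Remark 1 covers non-reduced spaces. The space $X$ may be singular and reducible, and $D$ may be singular and have multiple components. Cohomology is sheaf (Čech) cohomology, and $\mathcal O=\mathcal O_X$.

The divisor $D$ is given by an open cover $\{U_j\}$ of $X$ and functions $f_j\in\mathcal O(U_j)$ whose germs are non-zero-divisors, with
$$f_j=g_{jk}f_k,\qquad g_{jk}\in\mathcal O^*(U_j\cap U_k).$$
The $f_j$ generate the ideal sheaf $\mathcal I$. A section of $L(-D)$ is a family $(h_j)$ with $h_k=g_{jk}h_j$. Holomorphic sections correspond to functions $f\in\Gamma(X,\mathcal I)$ through $f=h_jf_j$.

The proof of the criterion uses two textbook facts [4, 5].

**(A) Cartan's Theorem B.** If $X$ is Stein and $\mathcal F$ is coherent, then $H^1(X,\mathcal F)=0$. This applies in particular to $\mathcal J$ and $\mathcal O/\mathcal J$ for every locally finitely generated ideal $\mathcal J\subset\mathcal O$.

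**(B) Irreducible components.** The irreducible components of $X$ form a locally finite family, and none lies in the support of an effective Cartier divisor. If $f\in\mathcal O(X)$ vanishes identically on none of them, then every germ of $f$ is a non-zero-divisor.

## 3. Proof of the theorem

### Necessity

Suppose that $D+E=\operatorname{div}f$, with $E$ an extra zero. Then $(f/f_j)$ is a section of $L(-D)$ without zeros on $Y$. Hence $N(D)$ is trivial and $c_1(N(D))=0$.

### Sufficiency

We first spell out the hypothesis. Take an open cover $\{V_j\}$ of $Y$ with $V_j\subset U_j$, repeating charts as needed. If the cover is fine enough, each $g_{jk}$ has a continuous logarithm $a_{jk}$ on $V_j\cap V_k$. By definition, $c_1(N(D))$ is, up to sign, the class of the integral cocycle $(a_{jk}+a_{kl}-a_{jl})/2\pi i$. Since this class vanishes, we may refine the cover and change branches so that
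$$g_{jk}=e^{a_{jk}},\qquad a_{jk}+a_{kl}=a_{jl}. \tag{1}$$
A holomorphic logarithm of a germ is determined by its value at the base point. Thus $a_{jk}$ defines a section of the sheaf $\mathcal O$ over the subset $V_j\cap V_k$, and (1) holds for germs.

**Step 1: a Cousin problem modulo $\mathcal I$.** The sheaf $\mathcal O/\mathcal I$ is supported on the closed set $Y$. By (A),
$$H^1(Y,\mathcal O/\mathcal I)=H^1(X,\mathcal O/\mathcal I)=0 .$$
So there are $b_j\in\Gamma(V_j,\mathcal O/\mathcal I)$ with $a_{jk}\equiv b_j-b_k \pmod{\mathcal I}$.

Since $e^u-1$ is a multiple of $u$, changing a germ $b$ by an element of $\mathcal I$ changes $e^{-b}f_j$ by an element of $\mathcal I^2$. Hence $e^{-b_j}f_j$ is a well-defined section of $\mathcal I/\mathcal I^2$ over $V_j$. On $V_j\cap V_k$,
$$e^{-b_j}f_j\equiv e^{a_{jk}-b_j}f_k\equiv e^{-b_k}f_k\pmod{\mathcal I^2}.$$
These sections therefore glue to a section $t$ of $\mathcal I/\mathcal I^2$ over $Y$.

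**Step 2: a Cousin problem in $\mathcal I^2$.** In each irreducible component of $X$, choose one point outside $Y$. By (B), this is possible and gives a closed discrete set $S$.

Let $\mathcal J\subset\mathcal I^2$ be the ideal of germs in $\mathcal I^2$ that vanish on $S$. It equals $\mathcal I^2$ off $S$, and near $p\in S$ it is the ideal of the point $p$. So it is locally finitely generated.

The quotient $\mathcal I/\mathcal J$ equals $\mathcal I/\mathcal I^2$ along $Y$, equals $\mathbb C$ at each point of $S$, and vanishes elsewhere. Thus $t$ on $Y$ and $1$ on $S$ form a global section of $\mathcal I/\mathcal J$. Since $H^1(X,\mathcal J)=0$ by (A), this section lifts to some $f\in\Gamma(X,\mathcal I)$:
$$f\equiv e^{-b_j}f_j\pmod{\mathcal I^2}\ \text{ along }V_j,\qquad f=1\ \text{ on }S. \tag{2}$$

**Conclusion.** Write $f=h_jf_j$ on $U_j$. By (B) and the second condition in (2), the germs of $f$ are non-zero-divisors, and hence so are those of $h_j$. The $h_j$ therefore define an effective Cartier divisor $E$ with $D+E=\operatorname{div}f$.

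Cancelling $f_j$ in the first condition gives $h_j\equiv e^{-b_j}\pmod{\mathcal I}$. So $h_j$ has no zero on $V_j$. The $V_j$ cover $Y$, so $\operatorname{Supp}E\cap Y=\emptyset$. This proves the criterion.

### Dimension two

If $\dim X=2$, then $\dim Y\le1$. As in [1], the last assertion follows from the standard fact that $H^2(Y,\mathbb Z)=0$. For completeness, here is a proof.

Let $\nu:\tilde Y\to Y$ be the normalization. Each connected component of $\tilde Y$ is a point or a Riemann surface. None of these surfaces is compact, because $\nu$ is finite and $\mathcal O(X)$ separates points. Hence $H^2(\tilde Y,\mathbb Z)=0$.

The cokernel $Q$ of the injection $\mathbb Z_Y\to\nu_*\mathbb Z_{\tilde Y}$ is supported on the discrete singular set of $Y$, so $H^1(Y,Q)=0$. Therefore $H^2(Y,\mathbb Z)$ injects into $H^2(Y,\nu_*\mathbb Z_{\tilde Y})$. Since $\nu$ is finite, this group equals $H^2(\tilde Y,\mathbb Z)=0$. ∎

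## 4. On manifolds: the same proof without sheaves

The proof of the theorem is complete. This section gives an independent version of the sufficiency argument when $X$ is a Stein manifold, for example a domain of holomorphy. The divisor $D$ remains arbitrary. The only analytic input is the following theorem, which is proved by $L^2$ estimates without coherent sheaves [7, §5.6].

> On a Stein manifold, every smooth $\bar\partial$-closed $(0,q)$-form, $q\ge1$, with values in a holomorphic line bundle is $\bar\partial$ of a smooth $(0,q-1)$-form with values in that bundle.

We may assume that $X$ is connected and $Y\neq\emptyset$. Let $s=(f_j)$ be the canonical section of $L(D)$.

Since $c_1(N(D))=0$, the bundle $L(-D)|_Y$ has a continuous section of length one for a fixed Hermitian metric on $L(-D)$. Extend it continuously to $X$, and approximate the extension within $1/2$ by a smooth section $\sigma_0$. Then $\sigma_0$ has no zeros on $Y$.

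Choose a smooth function $\chi$ with support in $\{\sigma_0\ne0\}$ and equal to $1$ on a neighbourhood $W$ of $Y$. Put
$$\alpha=\chi\,\sigma_0^{-1}\bar\partial\sigma_0 .$$
This is a scalar $(0,1)$-form on $X$. It is $\bar\partial$-closed on $W$, where it is locally $\bar\partial$ of a logarithm. Now solve, in order,
$$\bar\partial\beta=s^{-1}\bar\partial\alpha,\qquad
\bar\partial u=\alpha-s\beta,\qquad
\bar\partial v=s^{-1}\bar\partial(e^{-u}\sigma_0),$$
with values in $L(-D)$, the trivial bundle, and $L(-2D)$ respectively. Each right-hand side is smooth and $\bar\partial$-closed:

* The first is closed off $Y$ and vanishes on $W\setminus Y$, so it extends by zero.
* The second is closed by the first equation.
* The third equals $e^{-u}\sigma_0\,s^{-1}(\alpha-\bar\partial u)=e^{-u}\sigma_0\beta$ on $W\setminus Y$, so it extends smoothly across $Y$. It is closed off $Y$, hence everywhere by continuity.

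By the third equation,
$$\sigma=e^{-u}\sigma_0-sv$$
is a holomorphic section of $L(-D)$. On $Y$ it equals $e^{-u}\sigma_0$, which has no zeros there. So $\operatorname{div}\sigma$ is an extra zero of $D$. ∎

## 5. Remarks

**Remark 1 (non-reduced spaces).** The proof in §3 uses reducedness of $X$ only through (B). Every complex space has a locally finite family of irreducible analytic sets, the *associated subvarieties* of the zero ideal, whose local branches at each point $x$ correspond to the associated primes of $\mathcal O_x$ [11]. A germ is a zero-divisor exactly when it lies in an associated prime. Hence, by the identity principle, (B) holds with these sets in place of the irreducible components. Choosing the points of $S$ on them proves the theorem for non-reduced Stein spaces, with no other change.

**Remark 2 (both steps are needed).** If $X$ is reduced and irreducible and $Y\ne\emptyset$, one can take $S=\emptyset$, since the first condition in (2) already forces $f\not\equiv0$. The criterion then holds, whether or not $X$ is Stein, as soon as
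$$H^1(X,\mathcal O/\mathcal I)=0\qquad\text{and}\qquad H^1(X,\mathcal I^2)=0 .$$
Neither condition can be dropped. In both examples below $c_1(N(D))=0$, but there is no extra zero, because $X$ is compact and connected.

* If $D$ is a point of $X=\mathbb P^1$, the first condition holds.
* Let $N$ be a nontrivial line bundle of degree zero on an elliptic curve. Let $X=\mathbb P(\mathcal O\oplus N)$, and let $D$ be the section with normal bundle $N$. Restriction $H^q(X,\mathcal O)\to H^q(D,\mathcal O_D)$ is bijective for all $q$, so $H^q(X,\mathcal I)=0$ for all $q$. Hence $H^1(X,\mathcal I^2)\cong H^0(D,N^{-1})=0$, and the second condition holds.

## References

[1] M. Abe, S. Hamano and J. Noguchi, *On Oka's extra-zero problem*, arXiv:1108.2076, version 1 (2011). Journal version: *On Oka's extra-zero problem and examples*, Math. Z. 275 (2013).

[2] O. Forster and K. J. Ramspott, *Analytische Modulgarben und Endromisbündel*, Invent. Math. 2 (1966), 145–170.

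[3] F. Forstnerič, *Noncritical holomorphic functions on Stein manifolds*, Acta Math. 191 (2003), 143–189; arXiv:math/0211112.

[4] H. Grauert and R. Remmert, *Theory of Stein Spaces*, Springer, 1979.

[5] H. Grauert and R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[6] S. Hamano, *Oka's extra zero problem and application*, Kyushu J. Math. 61 (2007).

[7] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[8] N. Mihalache, *Special neighbourhoods of subsets in complex spaces*, Math. Z. 221 (1996).

[9] K. Oka, *Sur les fonctions analytiques de plusieurs variables III. Deuxième problème de Cousin*, J. Sci. Hiroshima Univ. 9 (1939), 7–19.

[10] J.-P. Serre, *Quelques problèmes globaux relatifs aux variétés de Stein*, Colloque sur les fonctions de plusieurs variables, Bruxelles, 1953, 57–68.

[11] Y.-T. Siu, *Noether–Lasker decomposition of coherent analytic subsheaves*, Trans. Amer. Math. Soc. 135 (1969), 375–385.

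[12] Y.-T. Siu, *Every Stein subvariety admits a Stein neighborhood*, Invent. Math. 38 (1976), 89–100.
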